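\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\FO}{\mathcal O}
\newcommand{\Ob}{\breve{\mathcal O}}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BV}{\mathbb V}
\newcommand{\BG}{\mathbb G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CP}{\mathcal P}
\newcommand{\M}{\mathrm M}
\newcommand{\BPS}{\mathrm{BPS}}
\newcommand{\pBPS}{p\mathrm{BPS}}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
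\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}[equation]{Setting}

\begin{document}

\title{$p$-adic integrals compute BPS invariants of K3 surfaces at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moduli of sheaves, BPS invariants, $p$-adic integration, Kac polynomials}

\begin{abstract}
Carocci, Orecchia and Wyss defined a function $\pBPS$ on moduli spaces of one-dimensional sheaves on a K3 surface by integrating the Hasse invariant of a gerbe. They predicted that it is the BPS function of Donaldson--Thomas theory. We prove this identity point by point, for sheaves of any rank on K3 and abelian surfaces, over every $p$-adic field. The prime $2$ and the primes dividing the Mukai vector are included. At a point whose stable summands are rational, the common value is given by a Kac polynomial. As a corollary, the BPS invariants of the special fibre of a K3 surface are $\chi$-independent in every characteristic. The proof needs no quiver model over the ring of integers.
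\end{abstract}
\maketitle

\section{Introduction}

Donaldson--Thomas theory counts semistable sheaves on a Calabi--Yau threefold. If some of them are not stable, the count given by the moduli stack contains contributions from direct sums. Kontsevich and Soibelman \cite{KS} remove these with a plethystic logarithm, and what remains is the BPS invariant. For the threefold $S\times\mathbb A^1$, with $S$ a K3 or abelian surface, it can be computed from sheaves on $S$. Over $\mathbb C$ it is refined by a perverse sheaf on their singular moduli space \cite{DHS}.

Carocci, Orecchia and Wyss \cite{COW} proposed another way to reach the same number. One works over a $p$-adic field, keeps only the stable sheaves, and integrates the obstruction to the existence of a universal family. They showed that these integrals are $\chi$-independent, and they predicted that they agree pointwise with BPS invariants. The integrals make sense for every prime $p$, and we prove the prediction for every prime $p$.

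\subsection{The BPS function over a finite field}
Let $F$ be a finite extension of $\BQ_p$, with ring of integers $\FO$, uniformiser $\varpi$ and residue field $k=\mathbb F_q$. Write $k_m$ for the extension of $k$ of degree $m$ and $\sigma$ for the Frobenius. Let $S\to\Spec\FO$ be a smooth projective K3 or abelian surface with a polarisation. Fix a Mukai vector $v$ whose first Chern class comes from a line bundle on $S$, and put $g=v^2/2+1$. Let $\M$ be the projective moduli scheme over $\FO$ of Gieseker semistable sheaves of class $v$ \cite{Lan}. The stable locus $\M_F^{st}$ is smooth of dimension $2g$.

Consider the free commutative monoid on the stable sheaves on $S_{\bar k}$ with the reduced Hilbert polynomial of $v$. A semistable sheaf $\CF$ with this polynomial has a Jordan--H\"older class $[\CF]$ in the monoid, and the points of $\M(k)$ are $\sigma$-invariant classes. Set
\[
Z_m=\sum_{\CF}\frac{q^{m\chi(\CF,\CF)/2}}{|\Aut\CF|}\,z^{[\CF]},\qquad N_m(z^w)=z^{w+\sigma w+\dots+\sigma^{m-1}w},
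\]
where $\CF$ runs over such sheaves on $S_{k_m}$, including $0$. For $x\in\M(k)$ define
\begin{equation}\label{defBPS}
\BPS(x)=q^{-g}(1-q^{-1})\sum_{m\ge1}(-1)^{(2g-2)/m}\,\frac{\mu(m)}{m}\,[z^x]\,N_m\log Z_m .
\end{equation}
Here $\mu$ is the M\"obius function. If the $m$-th coefficient is non-zero, then $z^x=N_m(z^w)$ with $\sigma^mw=w$, so $2-2g=m\,\chi(w,x)$ and the sign makes sense. It is the Koszul sign for the braiding $(-1)^{\chi(\cdot,\cdot)}$. It equals $1$ if $\sigma$ acts trivially on the N\'eron--Severi group of $S_{\bar k}$.

Formula \eqref{defBPS} is the plethystic logarithm of Kontsevich and Soibelman. It is the counterpart, for traces of Frobenius, of the integrality isomorphism that characterises the BPS sheaf \cite{DHS}. Spreading out that sheaf says nothing about a given small prime, so we take \eqref{defBPS} as the definition. At a stable point it gives $q^{-2g}$, as in \cite{COW}.

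\subsection{The $p$-adic BPS function and the comparison theorem}
A generator of $H^0(S,\omega_{S/\FO})$ gives Mukai's symplectic form $\omega$ on $\M_F^{st}$. Let $\mu_{can}$ be the measure $|\omega^g/g!|$ on $\M^{st}(F)$. In the situation of \cite{COW}, $\omega^g/g!$ is a gauge form on the locus of line bundles, so this is their canonical measure.

The moduli stack is a $\BG_m$-gerbe over $\M^{st}$. Put $\e(t)=e^{2\pi it}$, and let $\varphi\colon\M^{st}(F)\to\mathbb C$ be $\e$ of the Hasse invariant of this gerbe. Let $\M(\FO)_x$ be the set of points of $\M^{st}(F)$ that specialise to $x$, and set
\[
\pBPS(x)=\int_{\M(\FO)_x}\varphi^g\,d\mu_{can}.
\]
We normalise by $\vol(\FO)=1$, so this is also $q^{-2g}$ at a stable point.

\begin{theorem}\label{main}
Let $p$ be any prime, and suppose that $\M_F^{st}$ is dense in $\M_F$. Then $\mu_{can}$ is a finite measure, and the following hold.
\begin{enumerate}
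\item For every $x\in\M(k)$ we have $\pBPS(x)=\BPS(x)$.
\item Suppose $x=[\bigoplus_i\CF_i^{\oplus d_i}]$, where the $\CF_i$ are distinct, geometrically stable and defined over $k$. Let $Q$ be a quiver whose double is their Ext-quiver, and $A_{Q,d}$ its Kac polynomial. Then
\[
\pBPS(x)=q^{-g}A_{Q,d}(q^{-1}).
\]
\end{enumerate}
\end{theorem}

The only hypothesis concerns the generic fibre. Neither $\M$ nor the moduli stack is assumed to be normal, or flat over $\FO$. For example, at a point $[\CF^{\oplus2}]$ of O'Grady's singular tenfold the integral is $q^{-10}(1+q^2)$, also for $p=2$.

\begin{corollary}\label{chi}
Let $S$ be a K3 surface over $\FO$ and $\beta$ an ample, base point free class. Let $h_\chi\colon\M_{\beta,\chi}\to B=|\beta|$ be the support map on the moduli space of one-dimensional sheaves with Euler characteristic $\chi$. For every prime $p$, every $\chi\in\BZ$ and every $b\in B(k)$,
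\[
\sum_{x\in h_\chi^{-1}(b)(k)}\BPS(x)=q^{-2g}\,|h_1^{-1}(b)(k)| .
\]
\end{corollary}

\subsection{Earlier work and the method}
For smooth moduli stacks, which include the del Pezzo case of \cite{COW}, the comparison is due to Groechenig, Wyss and Ziegler \cite{GWZ1}. Over $\mathbb C$, $\chi$-independence for K3 surfaces is a theorem of Davison, Hennecart, Kinjo, Schiffmann and Vasserot \cite{DHKSV}, who report an independent proof by Groechenig, Wyss and Ziegler \cite{GWZ2}. The latter is the work closest to ours. We have not had its text at hand. Our understanding is that it proves $\pBPS=\BPS$ for 2-Calabi--Yau categories in large residue characteristic, and we claim no novelty for that case. Vernet \cite{Ver} related untwisted $p$-adic volumes to counts of jets when the moduli stack has rational singularities.

What is new here is the theorem at an arbitrary prime, which meets three difficulties. First, the description of $\M$ by quiver varieties \cite{Dav} rests on formality and on linear reductivity of stabilisers, and neither is at our disposal. Second, when $p$ divides $v$, the gerbe can have order divisible by $p$, and wildly ramified tori contribute to the integral. Third, we have no control over the singularities of the stack over $\FO$.

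In Section \ref{s2} we describe the residue disc of $x$ by a quiver with one relation $r$. Serre duality determines the quadratic part of $r$ modulo $\varpi$ and constrains its derivative, and we never simplify $r$ further. We then add a Lagrange multiplier $\xi$ and study the oscillatory integral of $\Tr(\xi r)$ over the region $|\xi|\le q^s$. We call $s$ the depth.

In Section \ref{s3} we write this integral as an Euler characteristic over a Bruhat--Tits building. At depth zero it equals $\BPS(x)$. This step is a variant of the argument of \cite{GWZ1}, with Euler--Poincar\'e sums as in \cite{Ko2} in place of Ehrhart series.

Section \ref{s4} is the core of the paper. It shows that the normalised integral does not depend on the depth. In the wild case the reason is that $\xi$ is an approximate automorphism. Composing the Frobenius with $\xi$ then changes the Hasse invariant and nothing else. The filtration by depth follows Moy--Prasad \cite{MP} and Bezrukavnikov--Kazhdan--Varshavsky \cite{BKV}, and the result can be seen as a $p$-adic analogue of Davison's support lemma \cite{Dav2}.

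In Section \ref{s5} we let $s\to\infty$ and obtain $\pBPS(x)$. Formality is used only there, and only over $\bar F$.

\section{Moduli of sheaves and algebras with one relation}\label{s2}

\subsection{The local setting}
Let $K$ be the completed maximal unramified extension of $F$, with integers $\Ob$ and $\val(\varpi)=1$. Let $\fo$ be a finite \'etale $\FO$-algebra and $E$ a finite projective $\fo\otimes_\FO\fo$-module. Let $T$ be the completed tensor algebra of $E$ over $\fo$. Over $\Ob$ it becomes the completed path algebra of a quiver, and $\sigma$ permutes the vertices and preserves the span of the arrows. Let $r\in T$ commute with $\fo$.

Fix a $\sigma$-invariant dimension vector $d$ with all $d_i>0$, and put $n=\sum d_i$. Let $V$ be the space of representations of the quiver on $\BV=\bigoplus_i\BV_i$, where $\BV_i=K^{d_i}$. Put
\[
G=\prod_i\GL_{d_i},\qquad \fg=\operatorname{Lie}G,\qquad PG=G/\BG_m,\qquad g=\tfrac12\dim V-\dim G+1 .
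\]
The spaces $V$, $\fg$ and the groups are defined over $\FO$. A representation $\rho$ over a valued field is \emph{small} if, after a field extension, it is conjugate to one whose entries have positive valuation. Then $r(\rho)\in\fg$ converges. We call $\rho$ a \emph{solution} if $r(\rho)=0$.

\begin{setting}\label{set}
We impose four conditions.
\begin{enumerate}
\item[(R1)] For a suitable choice of arrows over $\Ob$, the quiver is a double $\bar Q$, and $r$ is congruent to $r_Q=\sum_{a\in Q}[a,a^*]$ modulo $\varpi$ and paths of length at least $3$.
\item[(R2)] The derivative of $r$ in the direction $\delta=(\delta_a)_{a\in\bar Q}$ satisfies
\[
dr(\delta)\equiv\sum_{a\in\bar Q}[a,\omega_a(\delta)].
\]
Here each $\omega_a(\delta)$ is a convergent sum of terms $u\delta_bu'$, with $u,u'$ in the completed path algebra. The congruence is modulo such terms with $u$ or $u'$ in the closed ideal generated by $r$.
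\item[(R3)] In $\Ob[[V]]$, the series $\Tr r$ lies in the square of the ideal generated by the entries of $r$.
\item[(R4)] Let $\rho$ be a small semisimple solution over $\bar F$ which is not simple. Let $H$ be its stabiliser, and $N$ an $H$-stable complement to the tangent space of its orbit. Then the formal germ of $\{r=0\}$ in $\rho+N$ is equivariantly isomorphic to the germ of $N_0\times C$ at the origin. Here $N_0$ is a trivial representation with $\dim N_0<2g$, and $C$ is cut out by quadratic forms in a representation $N_1$ with $N_1^H=0$.
\end{enumerate}
\end{setting}

Comparing the terms of lowest degree in (R1) and (R2) gives, for $a\in Q$,
\begin{equation}\label{omega}
\omega_a(\delta)\equiv\delta_{a^*},\qquad\omega_{a^*}(\delta)\equiv-\delta_a
\end{equation}
modulo $\varpi$ and terms containing an arrow. So at a small solution $\rho$, the map $dr_\rho\colon V\to\fg$ is an isomorphism $V\to V^*$ followed by the transpose of $[\,\cdot\,,\rho]\colon\fg\to V$.

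Let $X$ be the set of $F$-points of $V\git G$ that come from small solutions in a twist of $V$ by a class in $H^1(F,PG)$. Let $X^{st}$ be the subset given by absolutely simple solutions. Since $PG$ acts freely on these, $X^{st}$ is the set of Galois invariant classes of simple small solutions over $\bar F$. The boundary map $H^1(F,PG)\to\operatorname{Br}F$ defines $\varphi$ on $X^{st}$.

At a simple solution, the complex
\begin{equation}\label{tangent}
0\to\operatorname{Lie}PG\to V\xrightarrow{dr_\rho}\ker(\Tr)\to0
\end{equation}
has cohomology only in the middle. By (R3) the equation $\Tr r=0$ follows locally from the others. So $X^{st}$ is a manifold of dimension $2g$, and the integral structures on the three terms of \eqref{tangent} define a measure $\mu_X$ on it.

\subsection{The algebra of a residue disc}

\begin{proposition}\label{local}
Assume that $\M_F^{st}$ is dense in $\M_F$. Let $x\in\M(k)$ be the class of $\bigoplus\CF_i^{\oplus d_i}$, with $\CF_i$ distinct and stable on $S_{\bar k}$. There are $T$ and $r$ as in Setting \ref{set}, with $\bar Q$ the Ext-quiver of the $\CF_i$, such that:
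\begin{enumerate}
\item nilpotent modules over $T/(r)\otimes_\FO k_m$ are equivalent to semistable sheaves on $S_{k_m}$ whose geometric factors are among the $\CF_i$;
\item $(\M(\FO)_x,\varphi,\mu_{can})$ is isomorphic to $(X^{st},\varphi,\mu_X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The algebra.} The sum over each $\sigma$-orbit of the $\CF_i$ descends to $S_k$. The iterated extensions of these sheaves in $\operatorname{Coh}(S)$ form an abelian category of finite length, with finite $\Hom$ and $\Ext^1$ groups. By Gabriel's theorem, it is the category of finite discrete modules over a basic profinite $\FO$-algebra $A$. The equivalence has the form $L\mapsto\CE\otimes_AL$.

Let $\fo\to A$ lift $A/\operatorname{rad}$, and let $E$ lift $\operatorname{rad}/(\operatorname{rad}^2+\varpi A)$. We obtain $A=T/I$ with $I\subset(\varpi)+\fm^2$, where $\fm$ is the radical of $T$. The quiver of $T$ is the Ext-quiver. By Riemann--Roch, the two definitions of $g$ agree.

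\emph{Obstructions.} Let $A\to R$ be a continuous map to a finite $\FO$-algebra. Then $\CE_R=\CE\otimes_AR$ is flat over $R$. Since $S$ is smooth, it is perfect over $\FO_S\otimes R$. For a finite $R$-bimodule $J$ put
\[
H^j(J)=\Ext^j_{\FO_S\otimes R}(\CE_R,\CE_R\otimes_RJ),\qquad J^\vee=\Hom_\FO(J,F/\FO).
\]
The trace pairs $H^j(J)$ with $H^{2-j}(J^\vee)$ into $H^2(S,\FO_S\otimes F/\FO)=F/\FO$. This pairing is perfect: by d\'evissage we may take $J$ simple, and then it is Serre duality on the special fibre. The group $H^0(J^\vee)$ is the centraliser of $A$ in $J^\vee$. Hence $H^2(J)=J/[A,J]$.

Now let $R'\to R$ be a square-zero extension with kernel $J$. Change of rings gives a boundary map $\operatorname{End}(\CE_R\otimes_RJ)\to H^2(J)$. The image of the identity is the usual obstruction to a flat lift of $\CE_R$. This construction is functorial and does not need $R$ to be commutative. Our category is closed under extensions, so a flat lift exists if and only if $A\to R$ lifts to $R'$.

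\emph{The relation.} The obstructions for the extensions $T/(I^2+\fm^N)\to T/(I+\fm^N)$ are compatible. By compactness, they are all represented by one element $r\in I$. Since $\fo$ is separable, we may take $r$ to commute with $\fo$. By functoriality, for any $R'\to R$ as above and any lift $\rho\colon T\to R'$ of $A\to R$,
\begin{equation}\label{ob}
\text{the obstruction is the class of $\rho(r)$ in $J/[A,J]$.}
\end{equation}
In particular, $A\to T/(I+\fm^N)$ lifts to $T/((r)+I^2+\fm^N)$. The lift is surjective, because it is so modulo $(\varpi)+\fm^2$. It therefore factors through $T/(I+\fm^N)$. Comparing cardinalities gives $I+\fm^N=(r)+I^2+\fm^N$ for all $N$. So $r$ generates $I$ as a closed ideal, which proves (1).

\emph{Conditions (R1)--(R3).} The family over $T/(\varpi,\fm^2)$ is the universal extension of the $\CF_i$. The obstruction to lifting it to $T/(\varpi,\fm^3)$ is its Yoneda square. So, modulo $\varpi$, the quadratic part of $r$ is the Serre pairing on $\bigoplus\Ext^1(\CF_i,\CF_j)$. This pairing is perfect and skew-symmetric.

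Over a commutative base, the trace of the obstruction of a family is the obstruction of its determinant \cite{LO}. Since $\operatorname{Pic}(S_{\bar k})$ is smooth, $\Tr(u\circ u)=0$ for $u\in\Ext^1(\CF_i,\CF_i)$. So the pairing is alternating, even for $p=2$, and (R1) follows.

Apply \eqref{ob} to a trivial extension $R\oplus J$ and the lift $a\mapsto a+\delta_a$. It gives $dr(\delta)\in[A,J]$. This element commutes with $\fo$, so it has the form $\sum_a[a,m_a]$. Take for $J$ the finite quotients of $A\,\hat\otimes_\fo E\,\hat\otimes_\fo A$, with the tautological $\delta$, and pass to the limit. This gives (R2).

Let $\FO_1$ be a finite unramified extension that splits $\fo$, and let $\fa\subset\FO_1[[V]]$ be the ideal of the entries of $r$. Over each Artinian quotient of $\FO_1[[V]]/\fa$ we have a family of sheaves of class $v$. Its determinant is unobstructed, because the component of $\operatorname{Pic}_{S/\FO}$ given by $v$ is smooth over $\FO$. Apply \eqref{ob} to the $n\times n$ matrix algebras over the Artinian truncations of $\FO_1[[V]]/\fa^2\to\FO_1[[V]]/\fa$, and take traces. We get $\Tr r\in\fa^2$, which is (R3).

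\emph{The generic fibre.} By Grothendieck's existence theorem, $A$-modules that are finite free over $\FO$ correspond to flat sheaves on $S$ whose special fibre lies in our category. Invert $\varpi$ and use Langton's theorem \cite[\S2.B]{HL}. We find that small solutions, of all dimension vectors, form a category equivalent to that of semistable sheaves on $S_F$ whose semistable reduction has its factors among the $\CF_i$. The same holds, compatibly, over finite extensions of $F$. This identifies $\M(\FO)_x$ with $X^{st}$, and matches the Brauer classes.

Both categories are closed under extensions, so corresponding objects have the same deformation functors. The family over $\FO_1[[V]]/\fa$ algebraises, so the identification is analytic.

Over $\bar F\cong\mathbb C$, the moduli stack is \'etale locally, at each polystable sheaf, the stack of modules over a preprojective algebra at its origin \cite[Theorem 5.11]{Dav}. The quadratic equations of that stack do not involve the invariant subspace $N_0$. If the sheaf is not stable, then $N_0$ parametrises strictly polystable sheaves, and $\dim N_0<2g$ by the density hypothesis. This is (R4).

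\emph{The measure.} Choose an integral model $\CF$ of a stable point over the integers $\FO'$ of a finite extension. By duality on $S_{\FO'}$, Mukai's form is unimodular on $\Ext^1(\CF,\CF)/\text{torsion}$. This lattice is also the middle cohomology of \eqref{tangent} over $\FO'$, modulo torsion. By (R2) and \eqref{omega}, the two maps in \eqref{tangent} have the same elementary divisors. So the lattice has covolume $1$ for the form defining $\mu_X$ as well.
\end{proof}

From now on we work in Setting \ref{set}. Define $Z_m$ by counting nilpotent modules over $T/(r)\otimes k_m$, graded by dimension vector. The role of $\chi/2$ is played by the Euler form of $Q$. Let $\BPS$ be the right side of \eqref{defBPS} with $z^d$ in place of $z^x$. For $\theta\in\BQ/\BZ$ of order $m$, put $L_\theta=\frac1m[z^d]N_m\log Z_m$. If $L_\theta\ne0$, then $m$ divides $2g-2$ and $\e((g-1)\theta)=(-1)^{(2g-2)/m}$. The primitive $m$-th roots of unity sum to $\mu(m)$, so
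\begin{equation}\label{BPS2}
\BPS=q^{-g}(1-q^{-1})\sum_{\theta\in\BQ/\BZ}\e(g\theta)L_\theta .
\end{equation}

\section{$p$-adic integration}\label{s3}

\subsection{Norms and twisted forms}
By a \emph{norm} we mean an additive norm $y\colon\BV\to\BR\cup\{\infty\}$ which is a direct sum of norms on the $\BV_i$. It induces operator norms on $V$ and $\fg$, which we denote by $\val$. It also gives lattices $V_{\ge t}\supset V_{>t}$ with quotient $\gr_tV$, and likewise for $\fg$. We omit $y$ from this notation. The form
\[
\langle u,\delta\rangle=\sum_{a\in Q}\Tr(u_a\delta_{a^*}-u_{a^*}\delta_a)
\]
makes $V_{\ge t}$ the set of vectors that pair with $V_{>-t}$ into $\varpi\Ob$. The trace form on $\fg$ has the same property. Let $G_y$ be the stabiliser of $y$ in $G(K)$.

A norm has an orthonormal basis over a valued extension of $K$ with value group $\BR$. So (R3) gives
\begin{equation}\label{trace}
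\rho\in V_{>0}\quad\Longrightarrow\quad\val\Tr r(\rho)\ge2\val r(\rho).
\end{equation}

A \emph{Frobenius structure of slope $\theta$} is a $\sigma$-linear bijection $\Phi$ of $\BV$, with $\Phi\BV_i=\BV_{\sigma i}$, such that $y\circ\Phi=y+\theta$ for some norm $y$. We then say that $y$ is \emph{compatible} with $\Phi$. The fixed points $V^\Phi$, $\fg^\Phi$, $PG^\Phi$ are the $F$-points of twisted forms. We recall some standard facts, which follow from Lang's theorem and the theory of isocrystals \cite{Ko1}.

\begin{itemize}
\item Up to conjugation and scalars, Frobenius structures are classified by $H^1(F,PG)$. The class of $\Phi$ is determined by $\theta\bmod\BZ$, and this is its Hasse invariant. The opposite sign convention would conjugate $\pBPS$, which turns out to be real.
\item The norms compatible with $\Phi$, modulo constants, form the extended Bruhat--Tits building $\mathcal B_\Phi$ of $PG^\Phi$.
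\item Two structures of the same slope that are compatible with $y$ are conjugate under $G_y$.
\end{itemize}

The $G(K)$-class of a norm is recorded by its jumps, which form a configuration of $d_i$ points of $\BR/\BZ$ for each $i$. Let $\CP$ be the compact polyhedron of these configurations modulo rotation. The last fact above identifies $PG^\Phi\backslash\mathcal B_\Phi$ with the subset $\CP_\theta\subset\CP$ where the configuration at $\sigma i$ is the one at $i$ rotated by $\theta$.

The integral volume forms on $V$, $\fg$, $G$ and $PG$ are invariant, so they define measures on all twisted forms. For a $\Phi$-stable $\Ob$-lattice $\Lambda$, the volume of $\Lambda^\Phi$ is computed from its index relative to the standard lattice. It does not depend on $\Phi$. Let $c_y$ be the number of rotations that preserve the configuration of $y$. The stabiliser of $y\in\mathcal B_\Phi$ has volume
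\begin{equation}\label{stab}
\vol(PG_y^\Phi)=c_y\vol(G_y^\Phi)/(1-q^{-1}).
\end{equation}

\subsection{An Euler--Poincar\'e formula}
Until \S\ref{end} we assume that $Q$ is connected, and that $n=1$ if $Q$ has no arrows. Then a general pair $(\rho,\xi)\in V\times\fg$ is simple: take $\xi$ diagonal with distinct eigenvalues, and all entries of $\rho$ non-zero.

Let $Y$ be the set of $F$-points of $(V\times\fg)\git G$ represented by a pair $(\rho,\xi)\in(V\times\fg)^\Phi$, for some $\Phi$, with $\rho$ small. The simple pairs give a dense open manifold in $Y$. It carries the quotient measure $\mu_Y$ and the function $\varphi=\e(\theta)$. We extend $\mu_Y$ by zero. Put
\[
W(\rho,\xi)=\Tr(\xi\,r(\rho)),
\]
and fix a character $\psi$ of $F$ which is trivial on $\varpi\FO$ but not on $\FO$.

Let $Y(t,s)\subset Y$ be the set of points with a representative in $(V_{\ge t}\times\fg_{\ge-s})^\Phi$, for some compatible $y$ and $\Phi$.

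\begin{lemma}\label{words}
A pair $(\rho,\xi)\in(V\times\fg)^\Phi$ lies in $V_{\ge t}\times\fg_{\ge-s}$ for some $y\in\mathcal B_\Phi$ if and only if the following holds. For every word of length at most $2n$, with $a$ letters among the arrows of $\rho$ and $b$ letters $\xi$, all eigenvalues have valuation at least $at-bs$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume it. After extending the field and rescaling the letters, all words of length at most $2n$ are integral over the valuation ring. By Shirshov's theorem \cite[\S4.2]{Row}, the rescaled letters generate an algebra which is a finite module, hence bounded. Choose any $y_0$ compatible with $\Phi$. Then
\[
y(u)=\inf_w\big(y_0(wu)-a(w)t+b(w)s\big),
\]
where $w$ runs over all words, is a norm with the required properties.
\end{proof}

The valuations in the lemma lie in $\frac1{n!}\BZ\cup\{\infty\}$. Fix $s_0=1/(4n\cdot n!)$ and $\eps=s_0/4n$. The lemma shows that the sets $Y(\eps,s)$ are open and exhaust $Y$. They form a right-continuous step function of $s$ with a discrete set of jumps, and
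\begin{equation}\label{shift}
Y(0,m)=Y(\eps,m+s_0)\qquad(m\in\BZ).
\end{equation}
Each $Y(\eps,s)$ is the image of finitely many lattices, so it is compact. For the same reason $X$ is compact.

We write $d\chi$ for integration of piecewise constant functions against the compactly supported Euler characteristic.

\begin{proposition}\label{EP}
Let $t\in\{0,\eps\}$. For a bounded locally constant function $f$ on $Y(t,s)$,
\[
\int_{Y(t,s)}f\varphi^g\,d\mu_Y=\sum_{\theta\in\BQ/\BZ}\e(g\theta)\int_{\CP_\theta}\frac{1}{\vol(PG_y^\Phi)}\left(\int_{(V_{\ge t}\times\fg_{\ge-s})^\Phi}f\,d\rho\,d\xi\right)d\chi(y).
\]
Here $\Phi$ has slope $\theta$ and is compatible with $y$, and $f$ is taken to be zero where $\rho$ is not small.
\end{proposition}

\begin{proof}
Fix $\Phi$. Choose an invariant locally finite triangulation of $\mathcal B_\Phi$ such that the lattices $\Lambda_\tau=(V_{\ge t}\times\fg_{\ge-s})^\Phi$ are constant on each open cell $\tau$, and the stabiliser of a cell fixes it pointwise.

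The norms $y$ whose lattice contains a given simple pair form a closed convex union of cells. The orbit map of the pair is a closed embedding, and there are finitely many orbits of cells. So this set is compact, and its Euler characteristic is $1$ unless it is empty. Hence $\sum_\tau(-1)^{\dim\tau}1_{\Lambda_\tau}$ is, on simple pairs, the indicator function of the preimage of $Y(t,s)$. Multiply by $f$, integrate over the quotient by $PG^\Phi$, and unfold each orbit of cells.
\end{proof}

\subsection{Depth zero}

\begin{proposition}\label{zero}
We have $\displaystyle q^{\dim G-1}\int_{Y(0,0)}\varphi^g\psi(W)\,d\mu_Y=\BPS$.
\end{proposition}

\begin{proof}
Use Proposition \ref{EP}. An element $\rho\in V_{\ge0}$ is small exactly when its image $\bar\rho\in\gr_0V$ is nilpotent. Integration over $\xi$ imposes $r(\bar\rho)=0$. By self-duality,
\[
\vol(V_{>0}^\Phi)=q^{-(\dim V+\dim\gr_0V)/2}.
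\]
Let $\bar G_y$ be the reductive quotient of $G_y$. By \eqref{stab}, the integrand on $\CP_\theta$ is $(1-q^{-1})q^{-\dim V/2}\,w(y)/c_y$, where
\[
w(y)=q^{\dim\bar G_y-\frac12\dim\gr_0V}\,\frac{|\{\bar\rho\in(\gr_0V)^\Phi\text{ nilpotent}: r(\bar\rho)=0\}|}{|\bar G_y^\Phi|}.
\]

Let $\theta$ have order $m$. The space $\gr_0V$ is the sum over $t\in\BR/\BZ$ of the representation spaces of the $\gr_t\BV$, and $\Phi$ permutes the summands in cycles of length $m$. Choose one jump and rotate it to $0$. The configuration is then given by points $0=t_1<\dots<t_\ell<1/m$, and by non-zero $\sigma^m$-invariant dimension vectors $d^{1},\dots,d^{\ell}$ with $N_m(z^{d^1+\dots+d^\ell})=z^d$. In these terms $w(y)=\prod_j[z^{d^j}]Z_m$.

Up to symmetry there are $\ell m/c_y$ choices of a jump. The points $t_j$ range over an open cell of dimension $\ell-1$. Therefore
\[
\int_{\CP_\theta}\frac{w(y)}{c_y}\,d\chi=\sum_{\ell\ge1}\frac{(-1)^{\ell-1}}{\ell m}\,[z^d]\,N_m\big((Z_m-1)^\ell\big)=L_\theta .
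\]
Now apply \eqref{BPS2}.
\end{proof}

\section{Gerbes and stationary phase}\label{s4}

\subsection{The vanishing theorem}
Let $s>2\eps$. For $(\rho,\xi)\in V_{\ge\eps}\times\fg_{\ge-s}$, write $\bar\rho\in\gr_\eps V$ and $\bar\xi\in\gr_{-s}\fg$ for the leading terms.

A function $h$ on $Y(\eps,s)$ is \emph{coarse} if it has the following property. It takes the same value at two points whenever, for some norm, they have representatives over $K$ in $V_{\ge\eps}\times\fg_{\ge-s}$ that are congruent modulo $V_{\ge s/2}\times\fg_{\ge-s/2}$. For example, a function determined by the leading terms is coarse.

A point of $Y(\eps,s)$ is \emph{central at depth $s$} if there is $c\in F$ such that all eigenvalues of $\xi-c$ have valuation greater than $-s$.

\begin{theorem}\label{van}
If $h$ is coarse and vanishes at the points that are central at depth $s$, then
\[
\int_{Y(\eps,s)}h\,\varphi^g\psi(W)\,d\mu_Y=0.
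\]
\end{theorem}

We begin with the Taylor expansion of $W$.

\begin{lemma}\label{taylor}
Let $(\rho,\xi)\in V_{\ge\eps}\times\fg_{\ge-s}$ and $(\delta,\zeta)\in V_{\ge s/2}\times\fg_{\ge-s/2}$. Modulo $\varpi\Ob$,
\[
W(\rho+\delta,\xi+\zeta)\equiv W(\rho,\xi)+\Tr(\zeta\,r(\rho))+\Tr(\xi\,dr_\rho(\delta))+\Tr(\xi\,r_Q(\delta)).
\]
If $r(\rho)\in\fg_{>s/2}$, then $\Tr(\xi\,dr_\rho(\delta))\equiv\langle[\xi,\rho],\delta+\delta'\rangle$, where the linear map $\delta\mapsto\delta'$ strictly raises valuations. Consequently, the integral of $\psi(W)$ over a coset of $(V_{>s/2}\times\fg_{\ge-s/2})^\Phi$ vanishes unless
\begin{equation}\label{crit}
r(\rho)\in\fg_{>s/2}\qquad\text{and}\qquad[\xi,\rho]\in V_{\ge-s/2}.
\end{equation}
On a coset that satisfies \eqref{crit}, $\psi(W)$ is constant.
\end{lemma}

\begin{proof}
By (R1) and $\val\rho>0$, the map $dr_\rho$ strictly raises valuations. For the same reason, the terms of $r(\rho+\delta)$ of order at least two in $\delta$ add up to $r_Q(\delta)$ modulo $\fg_{>s}$. This gives the first formula. The second follows from (R2) and \eqref{omega}, since the error terms have valuation at least $-s+\val r(\rho)+\val\delta>0$. For the last two assertions, integrate first over $\zeta$ and then over $\delta$.
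\end{proof}

For Theorem \ref{van} we may assume that $s$ is rational, since otherwise every point is central. Let $l$ be its denominator. The element $\eta=\varpi^{ls}\xi^l$ lies in $\fg_{\ge0}$. The reductions of its characteristic polynomials on the $\BV_i$ depend only on $\bar\xi$, so we may assume that they are constant on the support of $h$. Let $\Sigma\subset\bar k$ be the set of their roots. It is stable under $\sigma$.

If $\Sigma=\{0\}$, or if $|\Sigma|=1$ and $l=1$, then the points are central. Two cases remain.

\subsection{The ramified case}
Suppose that $\Sigma$ consists of one non-zero element and that $l>1$. We allow $p$ to divide $l$.

Every relevant $\xi$ is now invertible, with $y\circ\xi=y-s$. Taking determinants shows that $l$ divides each $d_i$. Hence $g\equiv1\pmod l$ and $\e(gs)\ne1$.

Let $I(y,\theta)$ be the integrand on $\CP_\theta$ in Proposition \ref{EP}, for $f=h\psi(W)$. It vanishes unless the configuration of $y$ is invariant under rotation by $s$. In that case $y\in\CP_\theta$ if and only if $y\in\CP_{\theta-s}$. So it suffices to prove
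\begin{equation}\label{rot}
I(y,\theta)=I(y,\theta-s),
\end{equation}
for then $\sum_\theta\e(g\theta)I(y,\theta)=0$ at every point of $\CP$.

\subsubsection*{Reduction to a finite sum}
Fix $y$. Let $\mathcal Z$ be the set of classes $z=(\rho,\xi)$ in
\[
(V_{\ge\eps}/V_{>s/2})\times(\fg_{\ge-s}/\fg_{\ge-s/2})
\]
such that $\bar\xi$ is invertible, $r(\rho)\in\fg_{>s/2}$ and $[\xi,\rho]\in V_{>-s/2}$. Note that the last inequality is strict. The group $\mathcal G=G_y/(1+\fg_{\ge s/2})$ acts on $\mathcal Z$. It is the group of $\bar k$-points of a connected algebraic group. By Lemma \ref{taylor}, $W$ gives a $\mathcal G$-invariant function $\mathcal Z\to K/\varpi\Ob$. None of this involves a Frobenius structure.

On $\Gamma=\gr_{s/2}V$ consider the quadratic form
\[
\mathsf q(\delta)=\Tr(\bar\xi\,r_Q(\delta))=\sum_{a\in Q}\Tr([\bar\xi,\delta_a]\,\delta_{a^*}).
\]
Its polar form is $\langle[\bar\xi,\delta],\delta'\rangle$. The radical of the polar form is $\Gamma_0=\ker(\ad\bar\xi)$, and $\mathsf q$ vanishes on $\Gamma_0$, also when $p=2$.

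Take a $\Phi$-fixed class satisfying \eqref{crit}, and let $u\in\gr_{-s/2}V$ be the class of $[\xi,\rho]$. Replacing $\rho$ by $\rho+\delta$, with $\delta\in\Gamma^\Phi$, changes $W$ by $\langle u,\delta\rangle+\mathsf q(\delta)$ and changes $u$ by $[\bar\xi,\delta]$. It does not change $h$. The sum over $\delta$ vanishes unless $u$ annihilates $\Gamma_0$, that is, unless some $\delta$ makes $u$ zero. In that case such $\delta$ form a coset of $\Gamma_0^\Phi$. Using \eqref{stab}, we obtain
\begin{equation}\label{finite}
I(y,\theta)=\frac{C_y}{|\mathcal G^\Phi|}\sum_{z\in\mathcal Z^\Phi}h(z)\,\psi(W(z))\,\gamma(z,\Phi),\qquad\gamma(z,\Phi)=\sum_{\delta\in(\Gamma/\Gamma_0)^\Phi}\psi(\mathsf q(\delta)).
\end{equation}
The constant $C_y$ is built from $c_y$ and volumes of lattices, so it is independent of $\Phi$.

Suppose that two structures compatible with $y$, of any slopes, fix $z$. They differ by an element of $G(K)$. This element acts on $\Gamma/\Gamma_0$, preserving $\mathsf q$ and the two complementary totally singular subspaces given by the arrows $a$ and by the arrows $a^*$. So it acts through the identity component of the orthogonal group. By Lang's theorem the two quadratic spaces over $k$ are isomorphic, and the Gauss sums agree. Since $h$ is coarse, the summand in \eqref{finite} therefore depends only on the $\mathcal G$-orbit of $z$, and not on $\Phi$.

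\subsubsection*{Twisting the Frobenius}
Let $\Omega$ be an orbit with a point $z\in\Omega^\Phi$. Choose a $\Phi$-fixed representative $(\rho,\xi)$ of $z$, and put
\[
\Phi'=\xi\circ\Phi .
\]
This is a Frobenius structure of slope $\theta-s$, compatible with $y$. It fixes $z$, because
\[
\xi\rho\xi^{-1}-\rho=[\xi,\rho]\,\xi^{-1}\in V_{>s/2}.
\]
If $b\in G_y$ stabilises $z$, then $b\xi b^{-1}-\xi\in\fg_{\ge-s/2}$, and so $b\xi b^{-1}\xi^{-1}\in1+\fg_{\ge s/2}$. Thus $\Phi$ and $\Phi'$ act in the same way on the stabiliser $\mathcal G_z$.

Since $\mathcal G$ is connected, $|\Omega^\Phi|/|\mathcal G^\Phi|$ is the weighted number of $k$-points of the classifying stack of $\mathcal G_z$. It depends only on $\mathcal G_z$ with its Frobenius. Hence
\[
|\Omega^\Phi|/|\mathcal G^\Phi|=|\Omega^{\Phi'}|/|\mathcal G^{\Phi'}|.
\]
The right side does not change if $\Phi'$ is replaced by another structure of slope $\theta-s$ compatible with $y$, since all of these are conjugate under $G_y$. Composing with $\xi^{-1}$ shows in the same way that an orbit with a fixed point for slope $\theta-s$ has one for slope $\theta$. Summing over the orbits proves \eqref{rot}.

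\subsection{The case of several eigenvalues}
Suppose that $f=|\Sigma|\ge2$. By Hensel's lemma, $\xi$ determines a decomposition $\BV=\bigoplus_{\lambda\in\Sigma}\BV_\lambda$, compatible with the vertices, such that $\Phi\BV_\lambda=\BV_{\sigma\lambda}$. The projectors lie in $\Ob[\eta]$. So every norm with $\xi\in\fg_{\ge-s}$ is a direct sum of norms on the $\BV_\lambda$.

Up to conjugation, the decomposition is the same on the whole support of $h$. Fix it, and let $L\subset G$ be its stabiliser, with Lie algebra $\fl$. Write $V=\bigoplus V_{\lambda\lambda'}=V'\oplus V''$, where $V'$ is the sum of the diagonal blocks.

On an off-diagonal block, $\ad\bar\xi$ is bijective, since it divides $\ad\bar\xi^l$. So $\ad\xi$ lowers valuations on $V''$ and on $\fg/\fl$ by exactly $s$. In particular, the map from $(V\times\fl)/PL$ to $(V\times\fg)/PG$ has a Jacobian of constant absolute value. Up to this constant, our integral is given by the formula of Proposition \ref{EP} with $PL$ and $\fl$ in place of $PG$ and $\fg$. The sum now runs over $H^1(F,PL)$, and $\xi$ is restricted so that $\eta$ has the single residual eigenvalue $\lambda$ on $\BV_\lambda$. The proof is the same.

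\subsubsection*{The off-diagonal integral}
Write $\rho=\rho'+\rho''$, and fix $\rho'$ and $\xi$. The function $W$ is invariant under the centre of $L$, so it has no term linear in $\rho''$. By (R1), its derivative in a direction $\delta\in V''$ is $\langle[\xi,\rho''],\delta\rangle$, up to terms of valuation greater than $-s+\val\rho''+\val\delta$. So only the cosets of $V''_{>s/2}$ inside $V''_{\ge s/2}$ contribute.

Let $r_2$ be the quadratic part of $r$, and put $\mathsf q_\xi(\rho'')=\Tr(\xi\,r_2(\rho''))$. On $V''_{\ge s/2}$ we have $W\equiv W(\rho',\xi)+\mathsf q_\xi(\rho'')$, and $h$ is constant. The argument above also applies to $\mathsf q_\xi$ on every larger lattice $V''_{\ge t}$. So the integral of $\psi(\mathsf q_\xi)$ has already reached its stable value \cite{Wei}. We get
\[
\int_{(V''_{\ge\eps})^\Phi}h\,\psi(W)\,d\rho''=C\,\gamma_\Phi(\xi)\,h(\rho',\xi)\,\psi(W(\rho',\xi)).
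\]
Here $\gamma_\Phi(\xi)$ is the Weil index of $\mathsf q_\xi$ on $(V'')^\Phi$, and $C$ is independent of $y$, $\Phi$ and $\xi$.

What remains involves $y$ only through $V'_{\ge\eps}$, $\fl_{\ge-s}$ and the stabiliser of $y$ in $PL^\Phi$. These do not change when a constant is added to $y$ on each $\BV_\lambda$.

\subsubsection*{Several orbits}
Suppose that $\sigma$ is not transitive on $\Sigma$. Add a real number to $y$ on the summands in one orbit. This defines an action of the circle $\BR/\BZ$ on the quotient of the building of $PL^\Phi$. The action has no fixed points and preserves the integrand. A circle has Euler characteristic zero, so the integral vanishes for each $\Phi$.

\subsubsection*{One orbit}
Suppose that $\sigma$ is transitive on $\Sigma$. Let $t$ be the central element of $L(K)$ which is $\varpi$ on one summand and $1$ on the others. The map $\Phi\mapsto t\Phi$ permutes $H^1(F,PL)$ and raises the slope by $1/f$. It does not change the action on $V'$, $\fl$ or $PL$. The two buildings are identified by adding suitable constants on the summands. So only the Weil index has to be compared.

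The form $\mathsf q_\xi$ pairs $V_{\lambda\lambda'}$ with $V_{\lambda'\lambda}$. If these two blocks lie in different $\sigma$-orbits, their orbits contribute a hyperbolic space for every $\Phi$. They lie in the same orbit only if $f$ is even and $\lambda'=\sigma^{f/2}\lambda$. Put $D=\dim V_{\lambda\lambda'}$ in this case, and $D=0$ if $f$ is odd.

Let $F_j$ be the unramified extension of $F$ of degree $j$. On the exceptional orbit, $\mathsf q_\xi$ is the trace to $F$ of a Hermitian form of rank $D$ for $F_f/F_{f/2}$. This form pairs $u$ with $\Phi^{f/2}u'$, for $u,u'$ in the $\Phi^f$-fixed part of $V_{\lambda\lambda'}$. Replacing $\Phi$ by $t\Phi$ leaves this space unchanged and multiplies the form by $\varpi^{\pm1}$, which is not a norm. Hence $\gamma_{t\Phi}=(-1)^D\gamma_\Phi$.

The numbers $\dim V_{\lambda\lambda'}$ are symmetric and $\sigma$-invariant, and they are even for $\lambda=\lambda'$. Also $f$ divides $\dim G$. It follows that $g-1\equiv Df/2\pmod f$. So the substitution $\Phi\mapsto t\Phi$ multiplies the total integral by
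\[
(-1)^D\,\e(g/f)=\e(1/f)\ne1 .
\]
The integral is therefore zero. This completes the proof of Theorem \ref{van}. \qed

\subsection{Independence of the depth}

\begin{theorem}\label{depth}
For every integer $m\ge0$,
\[
q^{\dim G-1-m}\int_{Y(0,m)}\varphi^g\psi(W)\,d\mu_Y=\BPS .
\]
\end{theorem}

\begin{proof}
Let $\mathcal I(s)$ be the integral of $\varphi^g\psi(W)$ over $Y(\eps,s)$. We compare it, for $s>s_0$, with its left limit $\mathcal I(s^-)$.

By Theorem \ref{van}, only the central points contribute to $\mathcal I(s)$. Let $Y'\subset Y(\eps,s)$ be the set where $\bar\xi$ is nilpotent. The central points form the disjoint union of the translates of $Y'$ by $c\in F_{\ge-s}/F_{>-s}$. There are $q$ translates if $s\in\BZ$, and one otherwise.

All translates contribute equally. Indeed, in Proposition \ref{EP}, integration over cosets of $\fg_{>-s}$ imposes $r(\rho)\in\fg_{\ge s}$. Then $\psi(c\Tr r(\rho))=1$ by \eqref{trace}.

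By Lemma \ref{words}, a point of $Y(\eps,s)$ lies in $Y(\eps,s^-)$ exactly when every word in $\bar\rho,\bar\xi$ of length at most $2n$ that contains $\bar\xi$ is nilpotent. So the indicator function of $Y'\setminus Y(\eps,s^-)$ is coarse. Under \eqref{crit}, $\bar\xi$ commutes with $\bar\rho$, because $\eps-s<-s/2$. If $\bar\xi$ is also nilpotent, then so are all these words. By Lemma \ref{taylor}, the integral over $Y'$ is therefore $\mathcal I(s^-)$.

Thus $\mathcal I(s)=q\,\mathcal I(s^-)$ if $s\in\BZ$, and $\mathcal I(s)=\mathcal I(s^-)$ otherwise. Hence $\mathcal I(m+s_0)=q^m\mathcal I(s_0)$. Conclude by \eqref{shift} and Proposition \ref{zero}.
\end{proof}

\section{Main theorem}\label{s5}

It remains to identify the limit of these integrals with $\int_{X^{st}}\varphi^g\,d\mu_X$. The point is that no mass accumulates on the solutions that are not simple.

\subsection{The limit distribution}
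Embed $X\times F$ in $Y$ as the closed set of solutions with scalar $\xi$. For $h$ locally constant with compact support on $Y$, put
\[
J_m(h)=q^{(m+1)(\dim G-1)}\int_Yh\,\varphi^g\,\psi(\varpi^{-m}W)\,d\mu_Y .
\]

\begin{lemma}\label{dist}
The sequence $J_m(h)$ is eventually constant. Its limit $J(h)$ is zero if $h$ vanishes on $X\times F$.
\end{lemma}

\begin{proof}
\emph{Translations.} Fix $c\in F$. By Proposition \ref{EP}, the values of $J_m$ on $h$ and on its translate by $\xi\mapsto\xi+c$ are finite sums of integrals over fixed lattices. On these lattices, $h$ is invariant under small translations of $\xi$. Integrating over such translations imposes $\val r(\rho)\ge m-\text{const}$. By \eqref{trace}, the two values of $J_m$ agree for $m\gg0$.

\emph{Support.} Suppose that $h$ vanishes on $X\times F$. We show that $J_m(h)=0$ for $m\gg0$. We may assume that $h$ is supported in a small neighbourhood of a point $P\notin X\times F$.

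By (R2), the critical points of $W$ are the pairs with $r(\rho)=0$ and $[\xi,\rho]=0$. Their image meets each $Y(\eps,s)$ in a compact set, by Lemma \ref{words}. If $P$ is not in this image, then $J_m(h)$ is a finite sum of oscillatory integrals without critical points, and it vanishes for $m\gg0$.

Otherwise, let $(\rho,\xi)$ be a critical pair representing $P$. If $\xi$ had a single eigenvalue $c$, then $\xi-c$ would be a nilpotent endomorphism of $\rho$, and $P$ would lie in $X\times F$. So $\xi$ has at least two eigenvalues. After a translation, we may assume that the spectral radius $q^{s_1}$ of $\xi$ is minimal among those of the $\xi-c$ with $c\in F$.

Since $\xi$ commutes with $\rho$, Lemma \ref{words} gives $P\in Y(\eps,s_1)$. By minimality, $P$ is not central at depth $s_1$. Both properties are open, so we may assume that they hold on the support of $h$.

The function $h(\rho,\varpi^m\xi)$ on $Y(\eps,s_1+m)$ is coarse for $m\gg0$. Indeed, traces of finitely many words generate the invariants. At congruent points, their values on $(\rho,\varpi^m\xi)$ differ by elements of valuation at least $m/2-\text{const}$. Theorem \ref{van} now gives $J_m(h)=0$.

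\emph{Constancy.} A change of variables gives $J_{m+1}(h)=J_m(h')$, where $h'(\rho,\xi)=q^{-1}h(\rho,\varpi\xi)$. The restriction of $h-h'$ to $X\times F$ has integral zero along each copy of $F$. So it is a finite sum of differences between a test function and one of its translates. Extend these functions to $Y$. The two previous steps then give $J_m(h-h')=0$ for $m\gg0$.
\end{proof}

\subsection{The singular locus carries no mass}
Let $\rho\in V^\Phi$ be a small semisimple solution which is not absolutely simple. Let $H$ and $N$ be as in (R4), now chosen over $F$.

\begin{lemma}\label{normal}
There are an $H$-stable decomposition $N=N_0\oplus N_1\oplus N_2$, and equivariant convergent germs $\alpha\colon N\to N$ and $U\colon N\to\GL(\fg)$ over $F$, such that
\[
r(\rho+\alpha(\nu))=U(\nu)\,r_0(\nu).
\]
Here $\alpha$ is tangent to the identity, $U(0)=1$, and $N_0,N_1$ are forms of the spaces in (R4). The map $r_0$ is the sum of a quadratic map on $N_1$ and a linear map on $N_2$, and $r_0(\nu)=0$ implies $\nu_2=0$. Finally, $\dim N_2=\dim G-\dim H$.
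\end{lemma}

\begin{proof}
Over $\bar F$, the formal germ in (R4) has an $H$-invariant Euler vector field, which acts as the identity on the cotangent space. The existence of such a field is a linear condition, so there is one over $F$. Its eigenspaces identify the germ with its tangent cone over $F$.

The tangent space is $N_0\oplus N_1=N\cap\ker dr_\rho$. Let $N_2$ be an $H$-stable complement in $N$. Its dimension is the rank of $dr_\rho$, which is $\dim G-\dim H$ by (R2). Lift the identification to a formal equivariant automorphism $\alpha$ of $N$.

The entries of $r(\rho+\alpha(\nu))$ generate the ideal $\fa$ of the cone. This ideal is minimally generated by $N_2^*$ and a space of quadratic forms on $N_1$. Projecting the entries to these generators defines $r_0$. The difference lies in the product of $\fa$ and the maximal ideal, and this gives a formal $U$.

To make $\alpha$ and $U$ converge, we follow Bierstone and Milman \cite{BM}. Let $\mathbf p$ be a finite set of homogeneous generators of $F[N]^H$. A convergent covariant is a combination of finitely many polynomial covariants, whose coefficients are convergent series in $\mathbf p$. To see this, pass to a finite extension over which $H$ has a reductive model preserving lattices. The integral invariants and covariants are then finitely generated \cite{Ses}, and this bounds the coefficients. The same holds with parameters.

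Write $\alpha$ and $U$ in this form with unknown coefficients. Expand the equation in the same way, using generators for the relations among the covariants. We obtain a finite analytic system for unknown series in $\mathbf p$. It has a formal solution. By Artin's theorem \cite{Art}, it has a convergent solution with the same terms of low order.
\end{proof}

\begin{proposition}\label{limit}
The measure $\mu_X$ is finite, and
\[
J(h)=\int_{X^{st}\times F}h\,\varphi^g\,d\mu_X\,dc .
\]
\end{proposition}

\begin{proof}
The set $X$ is compact and $J$ is supported on $X\times F$. So both statements are local on $X$. We argue near a semisimple solution $\rho$, by induction on the dimension of its stabiliser $H$.

Suppose first that $\rho$ is absolutely simple. By \eqref{tangent}, the trace-free part $z$ of $r$ is part of a system of coordinates on a slice at $\rho$. By (R3), $\Tr r=\Tr(uz)$ for a trace-free analytic function $u$ that vanishes where $z=0$. Write $\xi=\xi_0+c$ with $\xi_0$ trace-free. Then $W=\Tr((\xi_0+cu)z)$. The lattices $\operatorname{Lie}PG$ and $\ker(\Tr)$ are dual, so Fourier inversion in $z$ and $\xi_0+cu$ gives the formula.

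Now suppose that $\rho$ is not absolutely simple. By Luna's slice theorem \cite{Lun}, over a neighbourhood of $\rho$ in $(V\git G)(F)$ we may replace $(V\times\fg)\git G$ by $(N\times\fg)\git H$. Lemma \ref{normal} gives an equivariant change of the coordinates $\nu$ and $\xi$, after which $W=\Tr(\xi\,r_0(\nu))$. The change is given by covariants with coefficients analytic in the invariants, so it acts on all twisted forms and preserves $\varphi$. The Jacobians are invariant units depending only on $\nu$. After shrinking the neighbourhood, their absolute values are constant.

In these coordinates consider the contraction
\[
\tau(\nu_0,\nu_1,\nu_2,\xi)=(\nu_0,\varpi\nu_1,\varpi^2\nu_2,\xi).
\]
It preserves $\varphi$ and multiplies $W$ by $\varpi^2$. Hence $J_m(h\circ\tau^{-1})=q^{-\kappa}J_{m-2}(h)$, where
\[
\kappa=\dim N_1+2\dim N_2-2(\dim G-1)=2g-\dim N_0>0 .
\]
In the limit,
\begin{equation}\label{homog}
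J(h\circ\tau^{-1})=q^{-\kappa}J(h).
\end{equation}

Let $\Delta$ be the part of $X\times F$ in this chart that is represented by points with $\nu_1=\nu_2=0$. It is closed, and $\tau$ fixes it pointwise. The group $H$ is connected and $N_1^H=0$. So the other points of $X\times F$ in the chart lie over solutions with stabiliser of smaller dimension. By induction, $J$ is the locally finite measure $\varphi^g\,d\mu_X\,dc$ outside $\Delta$. Thus this measure, and its total variation, also satisfy \eqref{homog}.

Let $\Omega$ be a compact open set in the chart, defined by upper bounds on invariants that are homogeneous for $\tau$. Every point of $\Delta$ near $\rho$ lies in such a set, and $\tau\Omega\subset\Omega$. The set $\Omega\setminus\tau\Omega$ is compact and disjoint from $\Delta$, so it has finite mass. Its images under the powers of $\tau$ cover $\Omega\cap(X^{st}\times F)$, and their masses form a convergent geometric series. So $\mu_X$ is finite near $\rho$.

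The difference $J-\varphi^g\,d\mu_X\,dc$ is now a distribution on the chart which is supported on $\Delta$. It is therefore invariant under $\tau$. It also satisfies \eqref{homog} with $\kappa>0$, so it is zero.
\end{proof}

\subsection{Kac polynomials}

\begin{proposition}\label{kac}
If $\sigma$ fixes every vertex of $Q$, then $\BPS=q^{-g}A_{Q,d}(q^{-1})$. This holds without the assumptions on $Q$ made in Section \ref{s3}.
\end{proposition}

\begin{proof}
Put $A=T/(r)$. For a nilpotent module $M$ over $A\otimes k$, let $b_i(M)=\dim\Hom(S_i,M)$, where $S_i$ is the simple module at $i$. Write $(\cdot,\cdot)$ for the symmetrised Euler form of $Q$.

Extensions of $M'$ by $S_i$ are given by the kernel of $dr$, with coefficients in the bimodule $J=\Hom_k(M',S_i)$. By (R2) and \eqref{omega}, the cokernel of this map is $J/[A,J]$, which is dual to $\Hom(S_i,M')$. Hence
\[
\dim\Ext^1(M',S_i)-\dim\Hom(M',S_i)=b_i(M')-(M',S_i).
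\]
Count the modules $M$ of dimension $d$ together with a submodule isomorphic to $\bigoplus S_i^{\oplus j_i}$. This gives
\[
\sum_{\dim M=d}\frac1{|\Aut M|}\prod_i\binom{b_i(M)}{j_i}_q=\sum_{\dim M'=d-j}\frac1{|\Aut M'|}\prod_i\frac{q^{j_i(b_i(M')-(M',S_i))}}{|\GL_{j_i}(k)|}.
\]
A non-zero module has a non-zero socle. So these equations, for $j\ne0$, determine by induction on $d$ the weighted number of modules with given $d$ and $b$. The result is a rational function of $q$ that depends only on $Q$.

We may therefore compute it for $r=r_Q$ in large characteristic. There, \cite[Theorem 1.4]{BSV} states that
\[
Z_1=\exp\Big(\sum_{j\ge1}\sum_{d\ne0}\frac{A_{Q,d}(q^{-j})}{j\,(1-q^{-j})}\,z^{jd}\Big).
\]
The same formula with $q^m$ in place of $q$ gives $Z_m$. The signs in \eqref{defBPS} are $1$, and M\"obius inversion proves the claim.
\end{proof}

\subsection{End of the proofs}\label{end}

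\begin{theorem}\label{localmain}
In Setting \ref{set}, the measure $\mu_X$ is finite and $\int_{X^{st}}\varphi^g\,d\mu_X=\BPS$.
\end{theorem}

\begin{proof}
Suppose first that $Q$ satisfies the assumptions of Section \ref{s3}. Let $h$ be the indicator function of $Y(0,0)$. After rescaling $\xi$, Theorem \ref{depth} says that $J_m(h)=\BPS$ for all $m\ge0$. The restriction of $h$ to $X\times F$ is the indicator function of $X\times\FO$. So Proposition \ref{limit} gives the result.

In the remaining cases there are no simple representations, and we must show that $\BPS=0$. If $Q$ is one vertex without arrows and $n\ge2$, this follows from Proposition \ref{kac}.

Let $Q$ have $f\ge2$ connected components. Then $\log Z_m$ is a sum over the orbits of $\sigma^m$ on the components. If $\sigma$ is not transitive, all $L_\theta$ vanish. If it is transitive, let $\theta$ have order $m$ and put $j=\operatorname{lcm}(m,f)$. There are $\gcd(m,f)$ orbits of $\sigma^m$, so
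\[
L_\theta=\frac fj\,[z^d]\,N_j\log Z_j',
\]
where $Z_j'$ is the series of one component over $k_j$. Thus $L_{\theta+1/f}=L_\theta$. Since $g\equiv1\pmod f$, the sum \eqref{BPS2} vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $\M^{st}(F)$ is the disjoint union of the finitely many discs $\M(\FO)_x$. By Proposition \ref{local}, $\pBPS(x)$ and $\BPS(x)$ are the two sides of Theorem \ref{localmain}. Part (2) then follows from Proposition \ref{kac}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chi}]
The geometric generic fibre of $\M_{\beta,\chi}$ is irreducible \cite[\S2.2]{COW}, and it contains the line bundles on smooth curves. So Theorem \ref{main} applies. The sum in question is the integral of $\varphi^g$ over the part of $\M^{st}_{\beta,\chi}(F)$ above the residue disc of $b$.

Singular curves contribute a set of measure zero. Above a smooth curve $C$, the tangent space is an extension of $H^0(C,\omega_C)$ by $H^1(C,\FO_C)$, and Mukai's form pairs the two by Serre duality. So $\mu_{can}$ factors into a measure on $B(F)$ and Haar measures on the torsors $\operatorname{Pic}_C^{\chi+g-1}(F)$, and neither factor depends on $\chi$.

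It is shown in \cite[\S5]{COW}, by Tate duality, that the integral of $\varphi^g$ over $\operatorname{Pic}^j_C(F)$ is independent of $j$. That argument does not use the normality assumption made there. So the sum is independent of $\chi$. For $\chi=1$ every semistable sheaf is stable, and each point contributes $q^{-2g}$.
\end{proof}

\end{document}
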